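\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\X}{\mathcal X}
\newcommand{\CH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1_{[0,\tau]}}

\title{A short proof of Hairer--Quastel universality in non-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
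Yang extended the universality theorem of Gubinelli and Perkowski from Brownian
to continuous initial data, for every Lipschitz nonlinearity. We give a proof of
about one page that treats the stationary theorem as a black box. It uses no
relative entropy, no second pass through the martingale problem, and no
smoothing of the nonlinearity.

Yang's approximation depends on an auxiliary parameter, which his argument sends
to zero after the cutoff is removed. By a separate and longer argument, we show
that convergence also holds when this parameter stays fixed.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Kardar--Parisi--Zhang} (KPZ) equation \cite{KPZ} is expected to
describe a wide class of weakly asymmetric growing interfaces. We pose it on
$\R_{\ge0}\times\T$, with $\T=\R/\mathbb Z$:
\begin{equation}\label{KPZ}
\partial_t h=\Delta h+\beta|\nabla h|^2+\xi .
\end{equation}
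Here $\xi$ is space-time white noise with covariance
$2\delta(t-s)\delta(x-y)$. The slope $u=\nabla h$ solves the
\emph{stochastic Burgers equation}
\begin{equation}\label{SBE}
\partial_t u=\Delta u+\beta\nabla(u^2)+\nabla\xi .
\end{equation}

Hairer and Quastel \cite{HQ} replaced the square in \eqref{KPZ} by an even
polynomial of the slope. They showed that \eqref{KPZ} reappears under weak
scaling, with a coefficient $\beta$ that depends on the whole polynomial. More
general nonlinearities are treated in \cite{HX,KWX}. These works use regularity
structures and need a differentiable nonlinearity. Using the energy solutions of
\cite{GJ14,GJ13}, Gubinelli and Perkowski \cite{GP16,GP18} handled rough
nonlinearities such as $|y|$, for a Fourier-truncated model at stationarity.
Yang \cite{Y} then reached continuous initial data. His later work \cite{Y25}
concerns different, lattice, models, and we know of no other proof of the
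theorem of \cite{Y}.

Yang writes the interface as the sum of two pieces. The first starts from a
Brownian bridge conditioned to be near the given datum, and the second is small
by comparison. We keep this decomposition, as well as his use of the comparison
principle for the stochastic heat equation. We replace the two long steps of his
proof.
\begin{itemize}
\item For the first piece, \cite{Y} proves an entropy bound, deduces tightness,
identifies each limit as an energy solution, and checks the hypotheses of a
non-stationary uniqueness theorem, following \cite{GJS,GP17}. We observe instead
that the conditioning depends only on the path at time zero. Its density can
therefore be absorbed into the test function in the stationary theorem. This is
the basic device of stable convergence \cite{Re,AE}.
\item For the second piece, \cite{Y} smooths the nonlinearity, constructs
classical solutions, applies the parabolic maximum principle, and removes the
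smoothing by Gronwall estimates. We evaluate Duhamel's formula at a maximum
point. This is the touching argument familiar from viscosity solutions
\cite{CL}.
\end{itemize}
Comparison arguments in the initial datum also appear in \cite{Y18,Pa}.

\subsection{Universality}
Let $e_k(x)=e^{2\pi ikx}$, let $\Pi_N$ project onto the modes $|k|\le N$, and
let $\gamma$ be the standard Gaussian measure on $\R$. The model is that of
\cite{Y}.

\begin{definition}
Given $F:\R\to\R$, put $F_N(p)=\e_N^{-1}F(\e_N^{1/2}p)$ with $\e_N=1/(2N)$, and
consider
\begin{align}
\partial_t h^{N,1}&=\Delta h^{N,1}+\Pi_NF_N(\nabla h^{N,1})+\Pi_N\xi,
\label{one}\\
\partial_t h^{N,2}&=\Delta h^{N,2}+F_N(\nabla h^{N,1}+\nabla h^{N,2})
-F_N(\nabla h^{N,1}). \label{two}
\end{align}
Equation \eqref{two} is understood in the mild sense in
$C(\R_{\ge0},C^1(\T))$. Both equations are globally well posed
(Appendix~\ref{A}). We write $U^N(g)$ for $\nabla h^{N,1}$ when
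$h^{N,1}(0)=\Pi_Ng$.
\end{definition}

\begin{ass}\label{ass}
The function $F$ is globally Lipschitz. The initial datum $h_0$ is a possibly
random continuous function on $\T$, independent of $\xi$, and $\Pi_Nh_0\to h_0$
uniformly almost surely.
\end{ass}

The effective coefficient is
\[
\beta=\tfrac12\int F(y)(y^2-1)\,\gamma(dy),
\]
which is $\frac12\int F''d\gamma$ in the weak sense. We allow $\beta=0$. Two
conventions need comment.

First, $\e_N$ is chosen so that $\e_N^{1/2}\Pi_N$ applied to mean-zero white
noise has variance one. The value $\pi/N$ written in \cite{Y} does this on a
torus of length $2\pi$. Using it on $\T$ amounts to replacing $F$ by the
Lipschitz function $F(\sqrt{2\pi}\,\cdot)/2\pi$, so that case is covered too.

Second, if $c=\int F'd\gamma\ne0$, the interface travels at the diverging speed
$c\sqrt{2N}$, and all fields must be evaluated at $x-c\sqrt{2N}\,t$. This frame
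is explicit in \cite{GP16} and implicit in the theorem of \cite{Y}. In it,
\eqref{one} and \eqref{two} hold with $F(y)-cy$ in place of $F$ and with a
translated white noise. The initial data, supremum norms and $\beta$ are
unchanged. We always work in this frame, so we may assume $c=0$.

For $g\in C(\T)$ and $\beta\neq0$, the \emph{Cole--Hopf solution} \cite{BG} is
$\CH(g)=\beta^{-1}\log Z$, where
\[
\partial_tZ=\Delta Z+\beta Z\xi,\qquad Z(0)=e^{\beta g}.
\]
For continuous initial data, this equation has a unique continuous mild
solution, which is linear in the data \cite{Wa}. Non-negative data give
non-negative solutions, and strictly positive data give strictly positive
solutions \cite{Mu}. For $\beta=0$, let $\CH(g)$ solve the linear equation
\eqref{KPZ}. Put $U(g)=\nabla\CH(g)$. Random data independent of $\xi$ are
handled by conditioning. Both $U^N(g)$ and $U(g)$ are measurable functions of
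$(\nabla g,\xi)$.

We work in the Polish space $\X=C(\R_{\ge0},H^{-3}(\T))$, with the metric
\[
\rho(u,u')=\sum_{T\ge1}2^{-T}
\min\Big(1,\ \sup_{t\le T}\|u_t-u'_t\|_{H^{-3}}\Big).
\]
Thus $\rho(\nabla h,\nabla h')\le\sup_{t,x}|h-h'|$. Let $\mathsf W$ be the
Wasserstein distance between laws on $(\X,\rho)$. Since $\rho$ is bounded,
$\mathsf W$ metrizes convergence in law. Convergence in $\X$ implies convergence
in the space of distribution-valued paths used in \cite{Y}.

Finally, $b$ is a Brownian bridge on $\T$, independent of $\xi$. By this we mean
that $\nabla b$ is mean-zero spatial white noise. The constant mode is left free
in \cite{Y}, and we take it to be an independent standard Gaussian. Our one
input on universality is the stationary theorem, on which \cite{Y} also rests.

\begin{theorem}[Gubinelli--Perkowski \cite{GP16,GP18}]\label{GP}
For Lipschitz $F$, the process $U^N(b)$ is stationary and converges in law in
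$\X$ to $U(b)$.
\end{theorem}

Appendix~\ref{B} matches this formulation to the published statements. The main
result is the following, which is \cite[Theorem 1.5]{Y}.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. For each $\e>0$ there is a random function
$b^\e$, independent of $\xi$, whose law given $h_0$ is that of $b$ conditioned
on $\|b-h_0\|_\infty\le\e$. Let $h^{N,1,\e}$ solve \eqref{one} from $\Pi_Nb^\e$,
and let $h^{N,2,\e}$ solve \eqref{two} from $\Pi_Nh_0-\Pi_Nb^\e$. Put
$u^{N,\e}=\nabla h^{N,1,\e}+\nabla h^{N,2,\e}$.
\begin{enumerate}
\item[(i)] As $N\to\infty$, $\nabla h^{N,1,\e}$ converges in law to $U(b^\e)$.
\item[(ii)] Almost surely,
$\sup_{t\ge0,\,x\in\T}|h^{N,2,\e}(t,x)|\le\e+\mathrm o_N$, where
$\mathrm o_N\to0$.
\item[(iii)] We have
$\limsup_{N\to\infty}\mathsf W(u^{N,\e},U(h_0))\le2\e$.
\end{enumerate}
Hence $u^{N,\e}$ converges in law to the Cole--Hopf solution of \eqref{SBE} with
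initial datum $\nabla h_0$, as $N\to\infty$ and then $\e\to0$. The same holds
for $u^N=u^{N,\e(N)}$, for a deterministic sequence $\e(N)\to0$.
\end{theorem}

\begin{remark}
In \cite{Y}, the sum $h^{N,1,\e}+h^{N,2,\e}$ is called $h^N$ and is treated as
independent of $\e$. It does depend on $\e$, because $\Pi_N$ appears in
\eqref{one} but not in \eqref{two}. For example, take $h_0=0$ and $F(y)=|y|$.
The modes $|k|>N$ of the sum start with velocity
$-\sqrt{2N}(1-\Pi_N)|\nabla\Pi_Nb^\e|$. This is almost surely non-zero, since
the modulus of a trigonometric polynomial that changes sign is not analytic. Yet
it tends to zero as $\e\to0$ with $N$ fixed.

The proof in \cite{Y} bounds the error by $O(\e)+\mathrm o_N$ and then lets
$\e\to0$. So Theorem~\ref{main} is what that proof establishes.
\end{remark}

One could also read the last sentence of Yang's theorem as a claim for each
fixed $\e$. The argument of \cite{Y} does not give this, but it is true.

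\begin{theorem}\label{fixed}
In the setting of Theorem~\ref{main}, for every fixed $\e>0$, the process
$u^{N,\e}$ converges in law to $U(h_0)$ as $N\to\infty$.
\end{theorem}

\subsection{Organization}
Section~\ref{S2} is the short proof of Theorem~\ref{main}. Section~\ref{S3}
proves Theorem~\ref{fixed}. That argument is longer, has no counterpart in
\cite{Y}, and is not used in Section~\ref{S2}. The appendices record
well-posedness and the stationary results that we quote.

\section{Proof of Theorem \ref{main}}\label{S2}

There are three ingredients.
\begin{itemize}
\item We build $b^\e$ by rejection sampling, so that it inherits every almost
sure property of $b$.
\item We show that Theorem~\ref{GP} survives any absolutely continuous change of
the initial law.
\item We show that \eqref{two} and the Cole--Hopf flow do not expand the
supremum norm.
\end{itemize}

\subsection{Construction of $h^{N,1,\e}$}

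\begin{lemma}\label{support}
Almost surely $\Pi_Nb\to b$ uniformly. For all $f\in C(\T)$ and $\e>0$, we have
$\Prob(\|b-f\|_\infty\le\e)>0$.
\end{lemma}

\begin{proof}
The first claim is the Dini--Lipschitz test, since $b$ is H\"older continuous.
For the second, choose a trigonometric polynomial $q$ within $\e/3$ of $f$.
Choose $M\ge\deg q$ such that $\|b-\Pi_Mb\|_\infty\le\e/3$ has positive
probability. The event $\|\Pi_Mb-q\|_\infty\le\e/3$ is independent of this one.
It also has positive probability, because $\Pi_Mb$ is a non-degenerate Gaussian
vector.
\end{proof}

Let $b_1,b_2,\dots$ be independent copies of $b$, independent of $(h_0,\xi)$.
Define $b^\e$ as the first $b_i$ with $\|b_i-h_0\|_\infty\le\e$. By
Lemma~\ref{support} it exists almost surely. It is independent of $\xi$ and has
the required conditional law. Since it is one of the countably many $b_i$, its
law is absolutely continuous with respect to that of $b$.

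\subsection{Convergence of $\nabla h^{N,1,\e}$}

\begin{lemma}\label{density}
Let $g$ be independent of $\xi$, with law absolutely continuous with respect to
that of $b$. Then $U^N(g)$ converges in law to $U(g)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\nabla b$ on $H^{-3}$, and let $r\in L^1(\nu)$ be the
density of the law of $\nabla g$. For bounded continuous $f:\X\to\R$, we must
show that
\[
\E\big[r(\nabla b)f(U^N(b))\big]\longrightarrow
\E\big[r(\nabla b)f(U(b))\big].
\]
Replacing $r$ by $r'$ changes each side by at most
$\|f\|_\infty\|r-r'\|_{L^1(\nu)}$. So we may assume that $r$ is bounded and
continuous. By dominated convergence, we may then replace $r(\nabla b)$ on the
left by $r(\Pi_N\nabla b)=r(U^N(b)_0)$. What remains is Theorem~\ref{GP}, tested
against the bounded continuous function $u\mapsto r(u_0)f(u)$.
\end{proof}

\subsection{Estimate for $h^{N,2,\e}$}

\begin{lemma}\label{max}
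Let $w\in C(\R_{\ge0},C^1(\T))$ be a mild solution of $\partial_tw=\Delta w+f$.
Suppose that $f$ is continuous and vanishes wherever $\nabla w$ does. Then
$\|w_t\|_\infty\le\|w_0\|_\infty$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix $T,\delta>0$, and let $(t,x)$ maximize $w(t,x)-\delta t$ on $[0,T]\times\T$.
Suppose $t>0$. Then $\nabla w(t,x)=0$, so $f(t,x)=0$. Also
$w_{t-s}\le w(t,x)-\delta s$ everywhere on $\T$, for $0\le s\le t$. Duhamel's
formula and the continuity of $f$ give, as $s\downarrow0$,
\[
w(t,x)=(e^{s\Delta}w_{t-s})(x)+\int_0^s(e^{r\Delta}f_{t-r})(x)\,dr
\le w(t,x)-\delta s+o(s).
\]
This is impossible. Hence $t=0$, and $w\le\max w_0+\delta T$ on $[0,T]\times\T$.
Let $\delta\to0$, and repeat with $-w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (i) is Lemma~\ref{density} with $g=b^\e$.

The source term in \eqref{two} is continuous and vanishes wherever
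$\nabla h^{N,2}$ does. So Lemma~\ref{max} gives
\[
\sup_{t,x}|h^{N,2,\e}|\le\|\Pi_Nh_0-\Pi_Nb^\e\|_\infty\le\e+\mathrm o_N,
\qquad
\mathrm o_N:=\|\Pi_Nh_0-h_0\|_\infty+\|\Pi_Nb^\e-b^\e\|_\infty .
\]
Assumption~\ref{ass} and Lemma~\ref{support} show that $\mathrm o_N\to0$ almost
surely. This is (ii).

For (iii), we use that almost surely
\begin{equation}\label{contr}
\sup_{t,x}|\CH(g)-\CH(g')|\le\|g-g'\|_\infty .
\end{equation}
Indeed, if $a=\|g-g'\|_\infty$, then
$e^{-|\beta|a}e^{\beta g'}\le e^{\beta g}\le e^{|\beta|a}e^{\beta g'}$. The
stochastic heat equation preserves these inequalities by linearity and
positivity, and we take logarithms. For $\beta=0$, the difference solves the
heat equation.

Now compare $u^{N,\e}$ with $U^N(b^\e)$, then with $U(b^\e)$, and then with
$U(h_0)$. By (ii) and \eqref{contr},
\[
\mathsf W(u^{N,\e},U(h_0))\le\E\min(1,\e+\mathrm o_N)
+\mathsf W(U^N(b^\e),U(b^\e))+\e .
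\]
The middle term tends to zero by (i), which proves (iii). Finally, choose
$N_1<N_2<\cdots$ such that $\mathsf W(u^{N,1/j},U(h_0))\le3/j$ for $N\ge N_j$.
Set $\e(N)=1/j$ for $N_j\le N<N_{j+1}$. \qed

\section{Proof of Theorem \ref{fixed}}\label{S3}

This section uses two further consequences of \cite{GP16,GP18}, both stated in
Appendix~\ref{B}. They are the Boltzmann--Gibbs estimate \eqref{BG2}, and the
fact that $U^N(b)\to U(b)$ in probability. We first reduce to a smooth
perturbation of the stationary solution.

\begin{prop}\label{prop}
Let $\psi$ be a real trigonometric polynomial and $u=U^N(b)$. Let $w$ solve
\eqref{two} with $\nabla h^{N,1}=u$ and $w_0=\psi$. Then
$u+\nabla w\to U(b+\psi)$ in probability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{fixed}]
Fix $\delta>0$ and a sequence $(\psi_j)$ of trigonometric polynomials that is
dense in $C(\T)$. Let $\psi$ be the first one within $\delta$ of $h_0-b^\e$. Let
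$w$ solve \eqref{two} with $\nabla h^{N,1}=U^N(b^\e)$ and $w_0=\psi$.

The pair $(b^\e,\psi)$ is one of the countably many pairs $(b_i,\psi_j)$. So
Proposition~\ref{prop} gives $U^N(b^\e)+\nabla w\to U(b^\e+\psi)$ in
probability. Lemma~\ref{max}, applied to $h^{N,2,\e}-w$, bounds this difference
by $\delta+\mathrm o_N$. By \eqref{contr},
$\rho(U(b^\e+\psi),U(h_0))\le\delta$. Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

To prove the proposition, we write the low modes of $u+\nabla w$ as a solution
of the truncated equation with a shifted noise. We then show that the shift
vanishes weakly. The vanishing comes from reflection symmetry, as does the
cancellation of certain divergent constants in the pathwise theory \cite{Hai}.

Fix $T>0$ and take $N\ge\max(2,\deg\psi)$. Let $\|\cdot\|_t$ be the norm of
$L^2([0,t]\times\T)$, and let $\|\cdot\|=\|\cdot\|_T$. Implied constants may
depend on $F,T,\psi$, but never on $N$. Put
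$\J f(t)=\int_0^t\nabla e^{(t-s)\Delta}f_s\,ds$. Young's inequality in each
Fourier mode gives
\begin{equation}\label{J}
\|(1-\Pi_M)\J f\|_t\le(2\pi M)^{-1}\|f\|_t .
\end{equation}

\subsection{Shifting the noise}
Let $v=\nabla w$ and $f=F_N(u+v)-F_N(u)$. Then $v=e^{t\Delta}\nabla\psi+\J f$
and $|f|\lesssim N^{1/2}|v|$. So for $M\ge\deg\psi$,
\begin{equation}\label{crude}
\|(1-\Pi_M)v\|_t\lesssim N^{1/2}M^{-1}\|v\|_t .
\end{equation}
For $K>1$, define
\[
\tau=T\wedge\inf\{t:\|v\|_t\ge K\},\qquad
D=\one\,\Pi_N\big[F_N(u+v)-F_N(u+\Pi_Nv)\big].
\]
By \eqref{crude} with $M=N$, we have $\|D\|\lesssim\|v\|_\tau\le K$.

Let $W_t=\int_0^t\xi$. Regard $U^N$ and $U$ as Borel functions of the pair
(initial datum, noise) in $C(\T)\times C([0,T],H^{-1})$. Put
\[
\omega=(b,W),\qquad\omega'=(b+\psi,W),\qquad
\tilde\omega=\Big(b+\psi,\ W+\int_0^\cdot D\Big),
\]
and set $u'=U^N(\omega')$, $\tilde u=U^N(\tilde\omega)$ and $v'=u'-u$. Adding
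the equations for $u$ and $\Pi_Nv$ shows that
\[
\tilde u=u+\Pi_Nv\quad\text{on }[0,\tau].
\]
The function $\psi$ lies in the Cameron--Martin space of $b$, and $D$ is adapted
with $\|D\|\lesssim K$. So the Cameron--Martin and Girsanov theorems, with the
Cauchy--Schwarz inequality, give for every Borel $\Phi\ge0$
\begin{equation}\label{gir}
\E\Phi(\omega')\lesssim(\E\Phi(\omega)^2)^{1/2},\qquad
\E\Phi(\tilde\omega)\lesssim_K(\E\Phi(\omega)^2)^{1/2}.
\end{equation}

\subsection{High frequencies}

\begin{lemma}\label{high}
For dyadic $M\ge\deg\psi$, there are random variables
$\Lambda_M,\Lambda'_M\geq0$ such that
\[
\|(1-\Pi_M)v\|_\tau\le\Lambda_M(1+\|v\|_\tau),\qquad
\|(1-\Pi_M)v'\|\le\Lambda'_M(1+\|v'\|),
\]
with $\E\Lambda_M\lesssim_KM^{-1/8}$ and $\E\Lambda'_M\lesssim M^{-1/8}$.
\end{lemma}

\begin{proof}
We estimate $P_mv=P_m\J f$, where $P_m=\Pi_{2m}-\Pi_m$, and sum over dyadic
$m\ge M$. If $2m>N^{2/3}$, then \eqref{crude} gives
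$\|P_mv\|_\tau\lesssim m^{-1/4}\|v\|_\tau$.

Otherwise put $R=\lceil m^{3/2}\rceil\le N$ and
$\mathcal E(z)=F_N(z)-\beta(\Pi_Rz)^2$. On $[0,\tau]$,
\[
\Pi_Nf=D+\Pi_N\big[\mathcal E(\tilde u)-\mathcal E(u)
+\beta\,\Pi_Rv\cdot\Pi_R(\tilde u+u)\big].
\]
We treat the three kinds of term in turn. First,
$\|P_m\J D\|\lesssim m^{-1}\|v\|_\tau$ by \eqref{J}.

Next, let $A_t$ be the $k$-th Fourier coefficient of
$\int_0^t\nabla\mathcal E(u)$, and let $\lambda=4\pi^2k^2$. The $k$-th
coefficient of $\J\mathcal E(u)(t)$ is
\[
e^{-\lambda t}A_t+\int_0^t\lambda e^{-\lambda(t-s)}(A_t-A_s)\,ds .
\]
By \eqref{BG2}, its second moment is $\lesssim R^{-1}+N^{-1}\log^2N$. Summing
over $m<|k|\le2m$ gives $\E\|P_m\J\mathcal E(u)\|^2\lesssim m^{-1/4}$.

Lastly, $P_m\nabla e^{t\Delta}$ has norm $\lesssim me^{-m^2t}$ on $L^2(\T)$.
This function of $t$ has $L^{28/27}$ norm $\lesssim m^{-13/14}$. So Young's and
H\"older's inequalities in time give
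\[
\|P_m\J(\Pi_Rv\cdot\Pi_Ru)\|_\tau
\lesssim m^{-13/14}\,\|\Pi_Ru\|_{L^{28}_tL^\infty_x}\,\|v\|_\tau .
\]
Bernstein's inequality gives
$\|\Pi_Ru\|_{L^\infty_x}\lesssim R^{1/28}\|\Pi_Ru\|_{L^{28}_x}$, and
$\Pi_Ru(t,x)$ is centered Gaussian with variance $2R$. Hence the factor in front
of $\|v\|_\tau$ has $L^2(\Prob)$ norm
$\lesssim m^{-13/14}R^{15/28}\lesssim m^{-1/8}$.

By \eqref{gir}, the corresponding quantities for $\tilde u$ have first moments
$\lesssim_Km^{-1/8}$. This proves the claim for $v$. The proof for $v'$ is the
same, with $(u',0,T)$ in place of $(\tilde u,D,\tau)$.
\end{proof}

We record two consequences, both uniform in $N$.
\begin{itemize}
\item[(a)] \emph{The variables $\|v'\|$ are tight.} On the event
$\{\Lambda'_M\le\frac12\}$, which is likely for large $M$, we have
$\|v'\|\le2\|\Pi_Mv'\|+1$. Also $\E\|\Pi_Mv'\|\lesssim M^{1/2}$ by \eqref{gir}.
\item[(b)] \emph{For fixed $K$, the fields $\one v$ are tight in
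$L^2([0,T]\times\T)$.} Their high modes are small by Lemma~\ref{high}. Their low
modes are $\one\Pi_M(\tilde u-u)$, and $u$ and $\tilde u$ are tight in
$C([0,T],H^{-3})$ by Theorem~\ref{GP} and \eqref{gir}.
\end{itemize}

\subsection{The shift vanishes}
Write $\langle\cdot,\cdot\rangle$ for the bilinear pairing on $[0,T]\times\T$.

\begin{lemma}\label{weak}
For fixed $K$ and each $\phi\in L^2([0,T]\times\T)$, we have
$\langle D,\phi\rangle\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{2N}$ and $\K=\sigma^2(1-\Pi_N)\J$. By \eqref{J}, $\K$ has norm
at most one. Let $X$ be the process $U^N(b)$ for $F=0$, and let $Y=X/\sigma$.
This Gaussian field is stationary, its law is invariant under translations and
reflection in $x$, and $Y(t,x)$ has law $\gamma$.

Put $F[p,q]=(F(p+q)-F(p))/q$ and $F[p,0]=F'(p)$, with $F'=0$ where it does not
exist. On $[0,\tau]$ define the bounded fields
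\[
a=F[u/\sigma,\ v/\sigma],\qquad a'=F[\tilde u/\sigma,\ (1-\Pi_N)v/\sigma].
\]
After $\tau$, set both equal to $F'(Y)$. On $[0,\tau]$ we have $f=\sigma av$,
and so $D=\Pi_N(a'\K(av))$. Therefore
\[
\langle D,\phi\rangle=B_N(\one\Pi_N\phi,\ \one v),\qquad
B_N(\phi,\chi):=\langle a'\phi,\K(a\chi)\rangle .
\]
The forms $B_N$ are uniformly bounded on $L^2\times L^2$, and both arguments are
tight in $L^2$, the second by (b). Approximating by finite nets, it suffices to
show that $B_N(\phi,\chi)\to0$ in probability for deterministic
$\phi=\alpha(t)e_j(x)$ and $\chi=\alpha'(t)e_l(x)$, with $\alpha,\alpha'$
bounded.

\emph{Step 1: $a-F'(Y)$ and $a'-F'(Y)$ tend to zero in
$L^2(\Omega\times[0,T]\times\T)$.}
We have $u-X=\J\Pi_NF_N(u)$ and $\E\|F_N(u)\|^2\lesssim N^2$. Use \eqref{J}
above the frequency $M=\lceil N^{2/3}\rceil$, and stationarity below it. This
gives
\[
\E\|u-X\|^2\lesssim M+N^2M^{-2}=o(\sigma^2).
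\]
Since $\|v\|_\tau\le K$, the four fields $u/\sigma-Y$, $\tilde u/\sigma-Y$,
$v/\sigma$ and $(1-\Pi_N)v/\sigma$ tend to zero in measure on $\{t\le\tau\}$.

By the theorems of Egorov and Lusin, there are compact sets $S\subset\R$, with
$\gamma(S^c)$ arbitrarily small, on which $F'$ is continuous and
$F[p,q]\to F'(p)$ uniformly as $q\to0$. At any point $(t,x)$, each of $Y$,
$u/\sigma$ and $\tilde u/\sigma$ lies outside $S$ with probability
$\lesssim_K\gamma(S^c)^{1/2}$, by \eqref{gir}. Since $a$, $a'$ and $F'$ are
uniformly bounded, the claim follows.

\emph{Step 2: a Gaussian computation.}
Approximate $F'$ in $L^2(\gamma)$ by Lipschitz functions $G$ with
$|G|\le\operatorname{Lip}(F)$. By Step 1, it suffices to show for each such $G$
that $\Gamma(Y)\to0$ in probability, where
\[
\Gamma(y)=\langle G(y)\phi,\ \K(G(y)\chi)\rangle .
\]
Constants may now depend on $G,\phi,\chi$. The Gaussian Poincar\'e inequality
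bounds the variance of a Lipschitz function of a Gaussian vector by its squared
Lipschitz constant times the norm of the covariance operator. Here $\Gamma$ is
Lipschitz on $L^2([0,T]\times\T)$ uniformly in $N$, and the covariance operator
of $Y$ has norm at most $T/\sigma^2$. So
$\operatorname{Var}\Gamma(Y)\lesssim1/N$.

It remains to bound the mean. Let $g_t(k)$ be the Fourier coefficients of
$G(Y_t)$, and put
\[
c_k(t,s)=\E[g_t(-k)g_s(k)],\qquad
m_k(r)=\sigma^2\,\mathbf 1_{|k|>N}\,2\pi ik\,e^{-4\pi^2k^2r}.
\]
By translation invariance, $\E\Gamma(Y)=0$ unless $j=-l$. In that case
\[
\E\Gamma(Y)=\sum_k\iint_{0<s<t<T}
\alpha(t)\alpha'(s)\,m_{k+l}(t-s)\,c_k(t,s)\,ds\,dt .
\]
This converges absolutely, since $\|m_k\|_{L^1}\le1$ and
$|c_k|\le\E|g_0(k)|^2$, which is summable. Reflection invariance makes $c_k$
even in $k$, while $m_k$ is odd. So we may replace $m_{k+l}$ by $m_{k+l}-m_k$.

For $N\geq|l|$ the term $k=0$ vanishes. For $k\ne0$, the coefficient $g_t(k)$ is
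centered, and the Poincar\'e inequality at a fixed time gives
$|c_k|\lesssim1/N$. Finally,
\[
\sum_k\|m_{k+1}-m_k\|_{L^1(\R_{\geq0})}\lesssim1+N\sum_{k>N}k^{-2}\lesssim1,
\]
where the first term accounts for the two jumps at the cutoff. Thus
$|\E\Gamma(Y)|\lesssim1/N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Fix $K$. The map $D\mapsto\int_0^\cdot D$ is compact from $L^2([0,T]\times\T)$
to $C([0,T],H^{-1})$. So Lemma~\ref{weak} and the bound $\|D\|\lesssim K$ give
$\tilde\omega-\omega'\to0$ in probability.

By Lusin's theorem, $U$ is continuous on a compact set that contains $\omega$
with probability arbitrarily close to one. By \eqref{gir}, this set also
contains $\omega'$ and $\tilde\omega$ with high probability, uniformly in $N$.
Hence $U(\tilde\omega)-U(\omega')\to0$ in probability. Moreover, \eqref{gir}
transfers the convergence $(U^N-U)(\omega)\to0$ in probability to $\omega'$ and
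to $\tilde\omega$. Therefore
\begin{equation}\label{both}
\tilde u\to U(b+\psi)\quad\text{and}\quad u'\to U(b+\psi)
\quad\text{in probability in }C([0,T],H^{-3}).
\end{equation}

We now remove the stopping time. On $\{\tau<T\}$, for dyadic $M$ with
$\deg\psi\le M\le N$,
\[
K=\|v\|_\tau\le\|v'\|+\|\Pi_M(\tilde u-u')\|+\Lambda_M(1+K).
\]
Let $N\to\infty$ and then $M\to\infty$. By \eqref{both} and Lemma~\ref{high},
\[
\limsup_N\Prob(\tau<T)\le\sup_N\Prob(\|v'\|\ge K-1).
\]
By (a), the right side tends to zero as $K\to\infty$.

On $\{\tau=T\}$ we have $u+v=\tilde u+(1-\Pi_N)\nabla w$. By Lemma~\ref{max},
the last term has $H^{-3}$ norm at most $N^{-2}\|\psi\|_\infty$. Since $u+v$
does not depend on $K$, the proposition follows from \eqref{both}. \qed

\appendix
\section{PDE estimates}\label{A}

Equation \eqref{one} is a finite-dimensional equation with globally Lipschitz
drift and additive noise. It therefore has a unique global solution for every
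continuous noise path, and $\nabla h^{N,1}$ is continuous in $(t,x)$.

For \eqref{two}, we use $\|e^{t\Delta}f\|_{C^1}\le C(1+t^{-1/2})\|f\|_\infty$.
Equip $C([0,T],C^1(\T))$ with the norm $\sup_te^{-\lambda t}\|w_t\|_{C^1}$. The
Duhamel map then has Lipschitz constant at most
\[
C\operatorname{Lip}(F_N)\int_0^\infty e^{-\lambda s}(1+s^{-1/2})\,ds,
\]
which is less than one for large $\lambda$. So every $C^1$ initial datum has a
unique global mild solution, and Picard iteration shows that it is adapted.

\section{The stationary theorem}\label{B}

Let $F$ be Lipschitz with $c=0$, so that $F,F'\in L^2(\gamma)$. Let $u=U^N(b)$
with $N\ge2$. We quote three results. The first two are stated in \cite{GP16} on
a torus of length $2\pi$. Parabolic rescaling moves them to $\T$ and only
multiplies $F$ by a constant.
\begin{itemize}
\item \cite[Theorem 1 and Section 2]{GP16}. The process $u$ is stationary. As a
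distribution-valued process, it converges in law to the stationary energy
solution of \eqref{SBE}.
\item \cite[Proposition 11]{GP16}. For $0<|k|\le N$, $1\le R\le N$ and
$0\le s\le t\le T$,
\begin{align}
\E\Big|\int_s^t\!\!\int_\T e_k\,\nabla F_N(u)\Big|^2
&\lesssim_{F,T} k^2|t-s|^{5/4},\label{BG1}\\
\E\Big|\int_s^t\!\!\int_\T e_k\,\nabla\big[F_N(u)-\beta(\Pi_Ru)^2\big]\Big|^2
&\lesssim_{F,T} k^2|t-s|\,\big(R^{-1}+N^{-1}\log^2N\big).\label{BG2}
\end{align}
\item \cite[Theorem 2.13]{GP18}. A stationary energy solution on $\T$ is almost
surely equal to the Cole--Hopf solution with the same initial datum and noise.
(For $\beta=0$ it is the Ornstein--Uhlenbeck process.)
\end{itemize}

\emph{The topology in Theorem~\ref{GP}.}
Consider the equation for the Fourier coefficient $\hat u_t(k)$. Bound the
Laplacian term by stationarity, the nonlinear term by \eqref{BG1} and
Kolmogorov's criterion, and the noise by Doob's inequality. This gives
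$\E\sup_{t\le T}|\hat u_t(k)|^2\lesssim k^4$. Hence
$\E\sup_{t\le T}\|(1-\Pi_M)u_t\|_{H^{-3}}^2\lesssim1/M$ uniformly in $N$. So
convergence in law of finitely many modes implies convergence in law in $\X$.

\emph{Convergence in probability (used only in Section~\ref{S3}).}
Let $(u^\infty,b,W)$ be a limit point in law of $(U^N(b),b,W)$. Then $u^\infty$
is a stationary energy solution started from $\nabla b$, and $W$ is a Wiener
process in the joint filtration. Use \eqref{BG2} to replace $F_N(u)$ by
$\beta(\Pi_Ru)^2$ in the equation for $u$, and let $N\to\infty$ and then
$R\to\infty$. This shows that $u^\infty$ is driven by $W$, so $u^\infty=U(b)$ by
the third result.

Consequently $\E\rho(U^N(b),\Theta(b,W))\to\E\rho(U(b),\Theta(b,W))$ for every
continuous $\X$-valued map $\Theta$. The right side can be made arbitrarily
small by the choice of $\Theta$. Thus $\E\rho(U^N(b),U(b))\to0$.

\end{document}
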